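# Summation of the Green's function series for multiplicative Gaussian noises of arbitrary spectrum and strength, with application to coherent population trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The averaged Green's function (GF) of a system with multiplicative Gaussian noise is given by a perturbative series. For white noise the series has a closed form. For colored noise this form is only a broadband approximation, and the series for the steady state can have zero radius of convergence. We prove that, for damped systems with Hamiltonian noise, the series can nevertheless be summed to the exact GF for every stationary Gaussian noise. There is no restriction on bandwidth, strength or decay of correlations. The first $N$ terms are multiplied by scalar weights that depend on the system only through its damping rate and coupling strength. At all times, including the steady state, the error is at most $Ke^{-c\Lambda_N^2}$, where $\Lambda_N$ is an explicit sum determined by the noise covariance. The exponent is of order $N$ for bounded spectra, $N^{1-\alpha}$ for $1/f^\alpha$ noise, and $\ln^2N$ in the worst case. This order is optimal for every noise with a nonnegative correlation function. For bounded spectra the weights are given in closed form, and it suffices that the noiseless system relaxes. This gives a convergent formula for the coherent population trapping (CPT) line shape at every noise bandwidth and strength.

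## I. Introduction

The performance of a CPT-based atomic clock depends on a narrow dark resonance, which is deformed by the phase and amplitude fluctuations of the driving laser [1]. These fluctuations multiply the atomic variables in the master equation. The line shape is therefore the average of a multiplicative stochastic process [2], a problem that is exactly solvable for white Gaussian noise [3].

Mirzaee, Askari, Motazedifard and Dalafi [4] recently treated this problem with a GF formalism. They keep the contractions between consecutive noise vertices and obtain

$$\widetilde{\mathcal G}(\omega)=\big[\widetilde G^{-1}(\omega)-\widetilde\Sigma(\omega)\big]^{-1},\tag{1}$$

where $\widetilde G$ is the noiseless GF and $\widetilde\Sigma$ is the second-order self-energy. Equation (1) is exact for white noise. They argue that it is a good approximation for Lorentzian noise whose bandwidth $\kappa$ is much larger than the atomic damping rate. This closure goes back to Bourret, and it is known to fail for strong or slow noise [5]. The question is whether the full series can deliver the exact GF in those regimes.

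Existing controlled methods restrict the time, the coupling or the spectrum. The series converges at any fixed time [6], but not uniformly in time. Born-type master equations have rigorous error bounds at weak coupling [7]. Agerskov and Nathan [8] extended these bounds to all orders and reached a residual of order $e^{-2/\sqrt{\Gamma\tau}}$, for interaction rate $\Gamma$ and correlation time $\tau$. Their expansion is asymptotic and needs $\Gamma\tau\ll1$. When the correlation function is a finite sum of exponentials, one can use matrix continued fractions or hierarchical equations [2,9], for which Vadimov [10] proved spectral convergence. Most of these works also cover quantum baths, which we do not consider.

The idea of summing the divergent series of a stochastic equation goes back at least to Kraichnan [11]. Padé summation is rigorous when a Stieltjes representation exists, as for effective diffusivities [12]. Conformal maps have been applied to real-time perturbation series [13], and they are optimal once the domain of analyticity is known [14]. For noises with long memory, however, the steady state need not be analytic at zero noise strength. We know of no earlier summation method that is proved to converge for arbitrary spectra.

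In this paper we construct such a method and determine its optimal rate. The main step is a bound on Gaussian averages with complex variance that does not depend on the number of noise modes. We combine it with a re-expansion technique from Carleman's and Bang's theory of quasianalytic functions [15]. Related polynomial approximation estimates were recently obtained by Koehler and Wu [16]. The resulting rates are:

| Noise | Optimal error from $N$ terms |
|---|---|
| Bounded spectrum, e.g. Lorentzian of any bandwidth | $\exp[-\Theta(N)]$ |
| Correlations decaying as $\tau^{\alpha-1}$ ($1/f^\alpha$ noise, $0<\alpha<1$) | $\exp[-\Theta(N^{1-\alpha})]$ |
| Arbitrary spectrum, with static noise as the worst case | $\exp[-\Theta(\ln^2N)]$ |

Section II describes the system and the noises. Section III contains the formalism and the three theorems. Section IV applies them to CPT, and Sec. V concludes. The appendices contain three technical estimates.

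## II. System description and noise statistics

In the rotating frame, with $\hbar=1$, the $\Lambda$ atom of Ref. [4] has the Hamiltonian

$$\hat H=\delta|2\rangle\langle2|+(\Delta_p-\dot\phi)|3\rangle\langle3|-\tfrac12\big[(\Omega_c+\delta\Omega)|3\rangle\langle2|+(\Omega_p+\delta\Omega)|3\rangle\langle1|+\text{H.c.}\big].\tag{2}$$

Level $|3\rangle$ decays to $|1\rangle$ and $|2\rangle$ at rates $\Gamma_{31}$ and $\Gamma_{32}$, and level $|2\rangle$ dephases at rate $\gamma_{21}$. The master equation is a special case of the finite-dimensional equation

$$\dot R+MR=\sum_j\xi_j(t)L_jR.\tag{3}$$

White noises independent of $\xi$ are averaged exactly beforehand. They only add Lindblad terms to the generator [3,4].

Let $U_x(t,s)$ be the propagator of Eq. (3) for a given path $\xi=x$, and let $G(t)=e^{-Mt}$. We assume throughout that the complex state space has a norm for which

$$\|U_x(t,s)\|\le1,\qquad\Big\|\sum_jy_jL_j\Big\|\le|y|\tag{4}$$

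for all real paths $x$ and real vectors $y$. The second condition only fixes the normalization of $\xi$. Let $\mathcal X_0$ be a subspace containing the ranges of $M$ and of all $L_j$. We write $\|\cdot\|_0$ for the norm of an operator restricted to $\mathcal X_0$.

Every Lindblad equation with Hamiltonian noise has this form, with the trace norm and with $\mathcal X_0$ the traceless matrices. The norm of $[\hat V,\cdot\,]$ is at most the spread of the eigenvalues of $\hat V$. For the noise part of Eq. (2) the spread is $(\dot\phi^2+2\delta\Omega^2)^{1/2}$, so $\xi$ is the colored part of $(\dot\phi,\sqrt2\,\delta\Omega)$.

We use one of two conditions, of which the second implies the first:

- **(R)** The noiseless system relaxes: $\|G(t)\|_0\to0$ as $t\to\infty$.
- **(D)** The system is damped: $\|U_x(t,s)\|_0\le e^{-\gamma_0(t-s)}$ for some $\gamma_0>0$ and all real paths $x$.

Section IV proves (R) for the model of Ref. [4]. Condition (D) holds whenever the master equation contains a term $\gamma_0(\hat\rho_*\operatorname{tr}\hat\rho-\hat\rho)$, since this term acts as $-\gamma_0$ on $\mathcal X_0$. This is the usual model of wall or transit relaxation to a state $\hat\rho_*$. Under (D) we choose units with $\gamma_0=1$.

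The noise $\xi$ is any centered stationary Gaussian process with a continuous covariance matrix $C(\tau)$. Its components may be correlated. We write $C=C_b+C_s$ as a sum of two such covariances and set

$$\Gamma=\int_0^\infty\sum_{ij}|C_{b,ij}(\tau)|\,d\tau<\infty,\qquad\sigma^2=\operatorname{tr}C_s(0).\tag{5}$$

The choice $C_b=0$ is always allowed. Placing the broadband part in $C_b$ keeps our constants finite in the white-noise limit.

Let $\mu_T$ be the largest eigenvalue of the integral operator with kernel $C(s-s')$ on $L^2[0,T]$. It is nondecreasing in $T$ and is bounded by the supremum of the spectral density. Moreover,

$$\mu_{T+T'}\le\mu_T+\mu_{T'},\qquad\mu_T\le2\Gamma+\sigma^2T.\tag{6}$$

For the first inequality, split $\int f\cdot\xi$ at time $T$ and use the triangle and Cauchy–Schwarz inequalities. For the second, use Schur's test for $C_b$ and the trace for $C_s$. The rate of summation will be governed by

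$$\Lambda_N=\sum_{n=1}^N\frac1{\sqrt{n(1+\mu_n)}},\qquad\frac{\ln N}{\sqrt{1+2\Gamma+\sigma^2}}\le\Lambda_N\le2\sqrt N.\tag{7}$$

The three rows of the table correspond to $\mu_n$ of order $1$, $n^\alpha$ and $n$.

## III. Mathematical formalism for the summation of the GF series

### A. The perturbative series and its divergence

Multiply the covariance by a parameter $v$, whose physical value is $1$. The interacting GF is

$$\mathcal G(t;v)=\big\langle U_{\sqrt v\,\xi}(t,0)\big\rangle=\sum_{n\ge0}v^n\,\mathcal G^{(2n)}(t),\qquad\mathcal G(t)=\mathcal G(t;1).\tag{8}$$

Here $\mathcal G^{(2n)}$ contains all $(2n-1)!!$ Wick pairings, of which Eq. (1) keeps one. For finite $t$ the series is entire in $v$ (Appendix A).

To see what happens in the steady state, take a qubit with Pauli operators $\hat X,\hat Z$ and Hamiltonian $\xi\hat Z/2$. Let it be reset to the state $|+\rangle$ at unit rate. Its steady coherence is

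$$\langle\hat X\rangle=\int_0^\infty e^{-t-vg(t)/2}\,dt,\qquad g(t)=\Big\langle\Big(\int_0^t\xi\Big)^2\Big\rangle.\tag{9}$$

If $C\ge0$, the coefficient of $v^n$ has modulus at least $[g(n)/2en]^n$. The radius of convergence is therefore zero for $1/f^\alpha$ noise and for static noise.

For $C=\kappa\Gamma e^{-\kappa|\tau|}$ one has $2\Gamma(t-1/\kappa)\le g\le\kappa\Gamma t^2$. By the lower bound, the series at $v=1$ diverges for $\Gamma\ge1$, whatever the bandwidth. By the upper bound, the coherence is at least of order $(\kappa\Gamma)^{-1/2}$ for large $\Gamma$. Equation (1) instead gives $[1+\kappa\Gamma/(\kappa+1)]^{-1}$, which has the wrong power of $\Gamma$.

### B. Continuation to complex noise strength

For a complex path $\zeta$, expand $U_\zeta$ in a Dyson series around $\operatorname{Re}\zeta$. Equation (4) gives

$$\|U_\zeta-U_{\operatorname{Re}\zeta}\|\le e^{\int|\operatorname{Im}\zeta|}-1,\qquad\|U_\zeta\|\le e^{\int|\operatorname{Im}\zeta|}.\tag{10}$$

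Under (D) the same expansion gives $\|U_\zeta(t,s)\|_0\le e^{-(t-s)+\int|\operatorname{Im}\zeta|}$.

We now sort the effect of the noise by how far into the past it reaches. Fix a step $h$ and put $t_m=\max(t-mh,0)$. By telescoping, $U_\zeta(t,0)=G(t)+\sum_{m\ge1}F_m(\zeta)$, where

$$F_m(\zeta)=U_\zeta(t,t_{m-1})\big[U_\zeta(t_{m-1},t_m)-G(t_{m-1}-t_m)\big]G(t_m).\tag{11}$$

The bracket maps into $\mathcal X_0$, and $F_m$ depends on the path only in a window of length at most $mh$. After averaging,

$$\mathcal G(t;v)=G(t)+\sum_{m\ge1}f_m(v),\qquad f_m(\lambda^2)=\langle F_m(\lambda\xi)\rangle.\tag{12}$$

Each $f_m$ is entire. Define

$$\eta=\frac1{12(1+\Gamma+\sigma^2)},\qquad\epsilon_m=\frac\eta{1+\mu_m},\qquad D_m=\{v:\,-\epsilon_m\le\operatorname{Re}v\le2,\ |\operatorname{Im}v|\le\eta\}.\tag{13}$$

**Lemma 1.** *Under (D), with $h=1$, one has $\|f_m(v)\|\le6e^{-m/4}$ for all $t$ and all $v\in D_m$.*

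The proof is in Appendix A. The left edge of the rectangle $D_m$ may approach the origin as $m$ grows, which allows the series to diverge. The height of the rectangle does not shrink, and this makes summation possible.

The bounds extend to the steady state as follows. The limit $G(\infty)$ exists, because $\|G(t+s)-G(t)\|\le2\|G(t)\|_0$. For $t\ge mh$, stationarity shows that $f_m$ depends on $t$ only through the last factor $G(t-mh)$. Lemma 1, Cauchy's estimate on $|v|=\epsilon_m$ and dominated convergence then show that $\mathcal G(\infty)$ and every $\mathcal G^{(2n)}(\infty)$ exist. An error bound that is uniform in $t$ thus also holds at $t=\infty$.

### C. Noises with a bounded spectrum

For $a>0$ define

$$\mathcal G_{N,a}(t)=\sum_{n=0}^{N-1}W_n\,\mathcal G^{(2n)}(t),\qquad W_n=a^nn!\sum_{k=n}^{N-1}{k\brack n}\frac{(1-e^{-1/a})^k}{k!},\tag{14}$$

where ${k\brack n}$ are the unsigned Stirling numbers of the first kind.

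**Theorem 1.**

*(a) Assume (D) and $C=C_b$. With $a=1/(2\Gamma)$,*

$$\sup_{0\le t\le\infty}\|\mathcal G(t)-\mathcal G_{N,a}(t)\|\le5e^{2\Gamma}(1-e^{-2\Gamma})^N.\tag{15}$$

*(b) Assume only (R) and a bounded spectral density. There are $a_0,K>0$, depending on the system and the noise, such that for all $a\le a_0$ and all $N$,*

$$\sup_{0\le t\le\infty}\|\mathcal G(t)-\mathcal G_{N,a}(t)\|\le K(1+e^{1/a})(1+e^{-1/a})^{-N}.\tag{16}$$

*In particular, the parameter-free choice $a=2/\ln N$ gives an error $O(\sqrt N\,e^{-\sqrt N})$.*

*Proof.* Substitute $v=-a\ln(1-w)$ and use $[-\ln(1-w)]^n=n!\sum_k{k\brack n}w^k/k!$. Equation (14) is then the sum of the first $N$ terms of the Taylor series in $w$, evaluated at $w_1=1-e^{-1/a}$.

For $|w|<1$ write $1-w=re^{i\varphi}$, with $|\varphi|<\pi/2$ and $r<2\cos\varphi$. If $r\le1$, then $\operatorname{Re}v\ge0$ and $|\operatorname{Im}v|<a\pi/2$. If $r>1$, then $|v|^2<a^2(\ln^22+\pi^2/9)$. In both cases $v$ lies within $a\pi/2$ of $[0,\infty)$.

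(a) By Wick's theorem, $\partial_v^n\mathcal G(t;v)$ at $v\ge0$ is the average of the noisy propagator with $2n$ matrices $L_j$ inserted, integrated against $n$ factors $C/2$. If the earliest insertion is at time $t-T_0$, the operator product has norm at most $e^{-T_0}=\int_{T_0}^\infty e^{-T}dT$. Insertions confined to $[t-T,t]$ have total weight at most $(\Gamma T)^n$. Hence

$$\frac{\|\partial_v^n\mathcal G(t;v)\|}{n!}\le\int_0^\infty e^{-T}\frac{(\Gamma T)^n}{n!}\,dT=\Gamma^n\qquad(v\ge0).$$

Taylor expansion around the nearest point of $[0,\infty)$ gives $\|\mathcal G\|\le(1-\pi/4)^{-1}<5$ for $|w|<1$. Every Taylor coefficient in $w$ therefore has norm at most $5$, which proves Eq. (15).

(b) Choose $h$ with $\|G(h)\|_0\le1/2$. Let $X_j$ be the integral of $|\xi|$ over the block $[t-jh,\,t-(j-1)h]$, and let $\chi_j=\max(0,\tfrac12-2X_j)$. A centered Gaussian measure gives positive mass to every ball around the origin [17], so $\langle\chi_j\rangle>0$.

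Let $|\operatorname{Re}\lambda|\le2$ and $|\operatorname{Im}\lambda|\le b$, where $0<b\le s\le1$. On a full block, Duhamel's formula gives $\|U_{(\operatorname{Re}\lambda)\xi}\|_0\le\min(1,\tfrac12+2X_j)=1-\chi_j$. By Eq. (10),

$$\|U_{\lambda\xi}\|_0\le e^{bX_j}-\chi_j\le\exp\big(bX_j-\chi_je^{-bX_j}\big)\le e^{2bX_j-s\chi_j}.$$

The bracket in Eq. (11) has norm at most $2e^{bX_m}\le4e^{2bX_m-s\chi_m}$. Thus $\|F_m(\lambda\xi)\|\le4e^Z$, where $Z=\sum_{j\le m}(2bX_j-s\chi_j)$.

The functional $Z$ is Lipschitz on $L^2$ with constant $\ell=4s\sqrt{mh}$. The Gaussian concentration inequality [17] states that $\langle e^Z\rangle\le\exp(\langle Z\rangle+\mu_\infty\ell^2/2)$, where $\mu_\infty=\sup_T\mu_T$. Therefore

$$\|f_m(\lambda^2)\|\le4\exp\big\{m\big[2b\langle X_1\rangle-s\langle\chi_1\rangle+8s^2\mu_\infty h\big]\big\}.$$

The square bracket is negative if first $s$ and then $b$ is small enough. Hence $\|\mathcal G(t;v)\|\le K$ on a complex neighborhood of $[0,2]$, uniformly in $t$. The limits $t\to\infty$ exist as in Sec. III B.

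For $|w|\le1-e^{-2/a}$ one has $\operatorname{Re}v\le2$, so this disc is mapped into that neighborhood once $a$ is small. The ratio of $w_1$ to its radius is $(1+e^{-1/a})^{-1}$. Cauchy's estimate gives Eq. (16). ∎

### D. Noises with an arbitrary spectrum

When the radius of convergence is zero, no change of variable that is analytic at the origin can restore convergence. We instead take a weighted mean of the partial sums,

$$\mathcal G_N(t)=\sum_{j=1}^Nq_j\sum_{n<j}\mathcal G^{(2n)}(t),\qquad\sum_{j=1}^Nq_j=1.\tag{17}$$

With $Q(z)=\sum_jq_jz^j$, the weights are chosen to minimize

$$J(Q)=\sum_{m\ge1}e^{-m/4}\oint_{\partial D_m}|Q(1/v)|^2\,|dv|.\tag{18}$$

The matrix of this form is $A_{jk}=\sum_me^{-m/4}\oint_{\partial D_m}v^{-j}\bar v^{-k}|dv|$. It is real and positive definite, and it is finite by Eq. (6). With $\mathbf 1=(1,\dots,1)^T$, the minimum and the minimizer are

$$J_N=(\mathbf 1^TA^{-1}\mathbf 1)^{-1},\qquad q=J_NA^{-1}\mathbf 1.\tag{19}$$

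Neither involves $M$, the $L_j$, the dimension or the time.

**Theorem 2.** *Assume (D). For every noise of Sec. II and every $N$,*

$$\sup_{0\le t\le\infty}\|\mathcal G(t)-\mathcal G_N(t)\|\le6\sqrt{J_N/\eta}\le K\,e^{-c\Lambda_N^2},\tag{20}$$

*where $K,c>0$ depend only on $\Gamma+\sigma^2$.*

The middle expression is an error bound that can be evaluated before anything is computed for the system. The proof uses the following lemma, which is proved in Appendix B.

**Lemma 2.** *Let $\theta=\sqrt\eta/32$, $n_0=\lfloor\Lambda_N^2/16\rfloor\ge1$ and $0\le u\le\theta^2n_0$. There is a polynomial $P_u$ of degree less than $N$ such that*

$$|e^{uz}-P_u(z)|\le2e^{-n_0/2}\times\begin{cases}1,&|z|\le1/\eta,\\ \sqrt{1+\mu_m}\,e^{m/32},&1/z\in\partial D_m.\end{cases}\tag{21}$$

*Proof of Theorem 2.* For an entire function $f=\sum a_nv^n$, the residue theorem gives

$$\frac1{2\pi i}\oint_{\partial D_m}\frac{f(v)\,v^{-j}}{v-1}\,dv=f(1)-\sum_{n<j}a_n.$$

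Apply this to each term of Eq. (12), on its own contour:

$$\mathcal G(t)-\mathcal G_N(t)=\sum_m\frac1{2\pi i}\oint_{\partial D_m}\frac{f_m(v)\,Q(1/v)}{v-1}\,dv.\tag{22}$$

We have $\oint_{\partial D_m}|v-1|^{-2}|dv|\le2\pi/\eta+4\eta\le7/\eta$ and $\sum_me^{-m/4}\le4$. Lemma 1 and the Cauchy–Schwarz inequality give the first bound in Eq. (20).

For the second bound it suffices to exhibit one good polynomial. If $n_0<6$, take $Q=z$ and adjust $K$. Assume now that $n_0\ge6$.

The part of $\partial D_m$ in $\operatorname{Re}v\ge0$ is an arc that does not depend on $m$. On this arc $|\eta/v|\le1$, so $e^{\eta/v}$ is real only at $v=2$. On the rest of $\partial D_m$ one has $|e^{\eta/v}|\le1$. All these values of $e^{\eta/v}$ therefore lie in one compact set, which depends only on $\eta$ and misses the ray $[e^\eta,\infty)$.

The point $e^\eta$ thus lies in the unbounded component of the complement of this set. By Runge's theorem there is a polynomial $\Pi$, depending only on $\eta$, with

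$$\Pi(e^\eta)=1,\qquad|\Pi(e^{\eta/v})|\le e^{-1}\quad\text{on every }\partial D_m.$$

Let $p=\lfloor\beta n_0\rfloor$ and expand $\Pi(e^{\eta z})^p=\sum_jc_je^{j\eta z}$. The degree of $\Pi^p$ is linear in $p$, and $\sum|c_j|$ grows at most exponentially in $p$. For a sufficiently small $\beta=\beta(\eta)\in(0,1/4]$, all the exponents satisfy $j\eta\le\theta^2n_0$, and $\sum|c_j|\le e^{n_0/4}$.

Put $\widetilde Q(z)=z\sum_jc_jP_{j\eta}(z)$. By Lemma 2, $|\widetilde Q(1)-1|\le2e^{-n_0/4}<1/2$. The polynomial $Q=\widetilde Q/\widetilde Q(1)$ is therefore admissible in Eq. (18). Since $|1/v|\le(1+\mu_m)/\eta$ on $\partial D_m$,

$$|Q(1/v)|\le6\eta^{-1}(1+\mu_m)^{3/2}e^{m/32}e^{-p}\qquad(v\in\partial D_m).$$

By Eq. (6), $J_N\le K'e^{-2p}$ with $K'$ depending only on $\eta$. ∎

Two extensions follow directly.

1. The proof still applies if $\mu_m$ is replaced by its subadditive majorant $2\Gamma+\sigma^2m$. One set of weights then serves all spectra with given $\Gamma$ and $\sigma$, with error at most $Ke^{-c\ln^2N}$. For $1/f$ noise of given variance, this bound is independent of the cutoffs.
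2. No relaxation is needed for $\widetilde{\mathcal G}(\omega)$ at $\operatorname{Im}\omega=2s>0$. The matrix $M+s$ satisfies (D) with $\gamma_0=s$ and with $\mathcal X_0$ the whole space. The error in $\widetilde{\mathcal G}(\omega)$ is then at most $1/s$ times the corresponding bound (20).

### E. Optimality of the rate

**Theorem 3.** *Let $\xi$ be a nonzero scalar noise with $C(\tau)\ge0$. There are $c',K'>0$, depending only on $C$, with the following property. For every $N$ there is a finite-dimensional Lindblad system satisfying (D), and an observable $\hat O$ of operator norm at most $1$, such that for every initial state $\hat\rho$,*

$$\operatorname{tr}\big[\hat O\,\mathcal G^{(2n)}(\infty)\hat\rho\big]=0\quad(n<N),\qquad\operatorname{tr}\big[\hat O\,\mathcal G(\infty)\hat\rho\big]\ge c'e^{-K'\Lambda_N^2}.\tag{23}$$

No choice of weights can therefore improve the order of the exponent in Eq. (20) over this class of systems. Nonlinear methods that use the first $N$ coefficients of an observable, such as Padé or Borel–Padé summation, cannot do so either. They receive the same data for $\hat O$ and $-\hat O$.

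*Proof.* With $g$ as in Eq. (9), Appendix C shows that

$$E_N:=\inf_{\deg p<N}\int_0^\infty e^{-t}\big|e^{-g(t)/2}-p(g(t))\big|\,dt\ge2c'e^{-K'\Lambda_N^2}.\tag{24}$$

Add to the qubit of Sec. III A a counter with states $0,\dots,d$. The counter advances incoherently at rate $\nu$ until it reaches $d$, and each reset returns it to $0$. Take $\hat O=\hat X\otimes\sum_{j<d}o_j|j\rangle\langle j|$ with real $|o_j|\le1$. Its steady value is

$$\sum_{j<d}o_j\int_0^\infty\pi_j(t)\,e^{-t-vg(t)/2}\,dt,\qquad\pi_j(t)=e^{-\nu t}\frac{(\nu t)^j}{j!}.$$

For $f\in L^1$, the seminorm $\sum_{j<d}|\int\pi_jf|$ is at most $\|f\|_1$. It tends to $\|f\|_1$ as $\nu\to\infty$ and $d/\nu\to\infty$, because $\sum_{j<d}o(j/\nu)\pi_j(t)\to o(t)$ for every bounded continuous function $o$.

This convergence is uniform on the unit sphere of the finite-dimensional space spanned by $e^{-t-g/2}$ and the functions $e^{-t}g^n$, $n<N$. Choose $\nu$ and $d$ so that the seminorm is at least $\|f\|_1/2$ on this space. The duality of $\ell^1$ and $\ell^\infty$ then provides $o_j$ for which the first $N$ coefficients vanish and the value at $v=1$ is at least $E_N/2$. ∎

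## IV. Application to the CPT and effect of Doppler broadening

We first verify (R) for the model of Ref. [4]. Let $\Omega_p,\Omega_c\ne0$ and $\Gamma_{31},\Gamma_{32}>0$. The detunings, the dephasing rate and the white phase noise are arbitrary. We use two standard facts about finite-dimensional Lindblad equations [18]. The support of a steady state is invariant under the jump operators and the effective non-Hermitian Hamiltonian. A unique steady state attracts all states.

If such a support contains a vector with a component along $|3\rangle$, the jumps put $|1\rangle$ and $|2\rangle$ in it, so it is the whole space. Otherwise, invariance under the effective Hamiltonian forces it to be the dark line spanned by $\Omega_c|1\rangle-\Omega_p|2\rangle$. Thus no two steady states have orthogonal supports. If there were two distinct steady states, the positive and negative parts of their difference would give such a pair. The steady state is therefore unique, and (R) holds.

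Theorem 1(b) now gives the exact dynamics and steady state of this model for amplitude noise with correlation function $\kappa\Gamma_\Omega e^{-\kappa|\tau|}$, for all $\kappa>0$ and all $\Gamma_\Omega$. For this noise the coefficients follow by expanding Kubo's hierarchy [2] order by order. Let $L$ be the matrix that multiplies $\delta\Omega$, and let $R_{ss}^{(0)}$ be the steady state without amplitude noise. Define, for $j\ge0$,

$$Y_j^{(0)}=\delta_{j0}R_{ss}^{(0)},\qquad Y_j^{(n)}=(M+j\kappa)^{-1}L\big[Y_{j+1}^{(n-1)}+j\kappa\Gamma_\Omega Y_{j-1}^{(n-1)}\big],\tag{25}$$

where the inverse is taken on $\mathcal X_0$. With $a=2/\ln N$ in Eq. (14),

$$\langle R_{ss}\rangle=\sum_{n<N}W_nY_0^{(2n)}+O\big(\sqrt N\,e^{-\sqrt N}\big).\tag{26}$$

This requires $O(N^2)$ solutions of $9\times9$ linear systems. The probe transmission $1-\operatorname{Im}\rho_{31}$ of Ref. [4] inherits the error bound.

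If wall or transit relaxation at a rate $\gamma_0$ is included, (D) holds. Since $\Gamma=2\Gamma_\Omega$, Theorem 1(a) bounds the error by

$$5e^{4\Gamma_\Omega/\gamma_0}\big(1-e^{-4\Gamma_\Omega/\gamma_0}\big)^N$$

for every $\kappa$. Theorem 2 also covers flicker noise, quasi-static drifts and correlated amplitude and frequency fluctuations.

Atomic motion changes only the detunings in $M$. The weights and bounds of Theorems 1(a) and 2 do not depend on $M$. They therefore hold unchanged for the Doppler-averaged series, at every temperature and for either beam geometry.

## V. Summary and conclusion

For a damped system with multiplicative Hamiltonian noise, the perturbative series determines the exact averaged GF for every stationary Gaussian noise, even when its radius of convergence is zero. The weights (19) recover the GF uniformly in time, with error at most $Ke^{-c\Lambda_N^2}$. The order of this exponent is optimal for every nonnegative correlation function. For bounded spectra the explicit weights (14) suffice and only noiseless relaxation is needed, which removes the broadband restriction from the CPT calculation of Ref. [4].

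These results count perturbative orders and do not bound the cost of computing them for a general spectrum. For a single Lorentzian, continued fractions may well remain the faster numerical tool. The constants also deteriorate quickly as the noise strength grows. Some deterioration is unavoidable, since static noise can require a number of orders exponential in its amplitude (Appendix C).

## Appendix A: Gaussian averages with complex variance

Let $I$ be a bounded interval. Call an entire functional $F$ of complex paths on $I$ *$K$-bounded* if $F$ and the kernels of all its functional derivatives have norm at most $K\exp\int_I|\operatorname{Im}\zeta|$. For an integrable kernel $B$ put

$$\Delta_B=\frac12\sum_{ij}\iint B_{ij}(s,s')\frac{\delta^2}{\delta\zeta_i(s)\,\delta\zeta_j(s')}\,ds\,ds',\qquad|B|=\frac12\sum_{ij}\iint|B_{ij}|.$$

The series $e^{\Delta_B}F$ converges absolutely and is $Ke^{|B|}$-bounded. It is continuous in $B\in L^1$, and $e^{\Delta_{B+B'}}=e^{\Delta_B}e^{\Delta_{B'}}$. If $B$ is the covariance of a real Gaussian process $\xi'$, Wick's theorem gives $e^{\Delta_B}F(\zeta)=\langle F(\zeta+\xi')\rangle$. In that case the result is still $K$-bounded.

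A functional derivative of a propagator inserts a matrix $L_j$, which has norm at most $1$ and maps into $\mathcal X_0$. The bracket in Eq. (11) and all its derivatives thus map into $\mathcal X_0$. They are followed by damping for a time $m-1$. Hence $F_m$ is $2e^{1-m}$-bounded on $I=[t_m,t]$, and $f_m(v)=e^{v\Delta_C}F_m(0)$.

Put $v_+=\max(\operatorname{Re}v,0)$ and split

$$vC=vC_s+v_+C_b+(v-v_+)C_b.$$

Apply the last two parts to $F_m$ and call the result $\widetilde F$. Since $|C_b|\le\Gamma m$ and $\int_I|y|\le m/2+\|y\|_2^2/2$,

$$\|\widetilde F(\zeta)\|\le2\exp\Big(1-\frac m2+\Gamma m|v-v_+|+\frac12\|\operatorname{Im}\zeta\|_2^2\Big).\tag{A1}$$

Let $e_j$ and $\lambda_j$ be the real orthonormal eigenfunctions and the eigenvalues of $C_s$ on $I$. They satisfy $\lambda_j\le\mu_m$ and $\sum\lambda_j\le\sigma^2m$. Keep finitely many modes and write $\zeta=\sum z_je_j$, so that $\|\operatorname{Im}\zeta\|_2^2=\sum(\operatorname{Im}z_j)^2$.

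Consider one mode, with $w=v\lambda_j=|w|e^{i\vartheta}\ne0$. The operator $e^{w\partial_z^2/2}$ at $z=0$ is integration against $e^{-z^2/2w}dz/\sqrt{2\pi w}$ along any line $e^{i\varphi}\mathbb R$ with $\cos(2\varphi-\vartheta)>0$, for the appropriate branch of the root. This is true for monomials. It extends term by term to $\widetilde F$, which is of exponential type.

Along this line, the integral of $e^{(\operatorname{Im}z)^2/2}$ against the modulus of the weight is

$$\big[\cos(2\varphi-\vartheta)-|w|\sin^2\varphi\big]^{-1/2}.$$

We choose $\varphi$ separately for each mode. For $\operatorname{Re}w>-1$, the maximum of the bracket is

$$\Big|e^{i\vartheta}+\frac{|w|}2\Big|-\frac{|w|}2=\frac{1+\operatorname{Re}w}{\big|e^{i\vartheta}+|w|/2\big|+|w|/2}\ge\frac{1+\operatorname{Re}w}{1+|w|}>0.$$

Positivity also shows that the maximizing line is admissible. On $D_m$ we have $\operatorname{Re}w\ge-1/2$. Each mode therefore contributes at most

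$$\Big(\frac{1+|w|}{1+\operatorname{Re}w}\Big)^{1/2}\le e^{|w|-\operatorname{Re}w}.$$

The product over the modes is at most $\exp[\sigma^2m(|v|-\operatorname{Re}v)]$, whatever their number. The truncated kernels converge to $C_s$ in $L^2(I^2)$, and hence in $L^1$. Thus

$$\|f_m(v)\|\le2e\,\exp\Big\{m\Big[-\frac12+\Gamma|v-v_+|+\sigma^2(|v|-\operatorname{Re}v)\Big]\Big\}.\tag{A2}$$

On $D_m$ one has $|v-v_+|\le2\eta$ and $|v|-\operatorname{Re}v\le3\eta$. The square bracket is then at most $-1/4$, which proves Lemma 1.

## Appendix B: Polynomial approximation of exponentials

Let $x=2\sqrt u$ and $d_n=\sqrt{n(1+\mu_n)}$. Since $\Lambda_{n_0}\le2\sqrt{n_0}\le\Lambda_N/2$, we have $x\le\theta(\Lambda_N-\Lambda_{n_0})$. We can therefore write

$$x=\sum_{n_0<n\le N}h_n,\qquad0\le h_n\le\theta/d_n.$$

We first approximate $e^{ixk}$ by successive re-expansion, in the manner of Bang [15]. Put $p_{n_0}=1$. For $n>n_0$, let $p_n$ be the Taylor polynomial of degree $n-1$ of $e^{ih_nk}p_{n-1}(k)$, and let $r_n$ be the remainder. Then

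$$e^{ixk}-p_N(k)=\sum_{n_0<n\le N}e^{i(h_{n+1}+\dots+h_N)k}\,r_n(k).$$

The polynomial $p_{n-1}$ is a sum of products $\prod_{n_0<l<n}(ih_lk)^{j_l}/j_l!$. The sum runs over the exponents with $j_{n_0+1}+\dots+j_l\le l-1$ for each $l$. For such a product set $j_n=n-\sum_{l<n}j_l$. By Taylor's formula, its contribution to $|r_n|$ is at most

$$e^{h_n|\operatorname{Im}k|}\,|k|^n\prod_{n_0<l\le n}\frac{h_l^{j_l}}{j_l!}.$$

List the $n$ factors $h_l$ in order of increasing $l$. By the constraint, the $i$th factor has $l\ge i$, so it is at most $\theta/d_i$. By the multinomial theorem, the sum of $\prod1/j_l!$ over all exponents is at most $n^n/n!\le e^n$. Hence

$$|e^{ixk}-p_N(k)|\le e^{x|\operatorname{Im}k|}\sum_{n_0<n\le N}\frac{(e\theta|k|)^n}{\sqrt{n!}\,\prod_{i\le n}\sqrt{1+\mu_i}}.\tag{B1}$$

Let $y$ be a random variable with density $e^{-y^2}/\sqrt\pi$, so that $\langle y^{2n}\rangle\le n!$. Define

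$$P_u(z)=\big\langle p_N(y\sqrt{-z})\big\rangle.$$

Odd powers drop out, so $P_u$ is a polynomial in $z$ of degree less than $N$. The same average turns $e^{ixk}$ into $e^{uz}$.

Suppose first that $|z|\le1/\eta$. We have $\langle e^{2x|y|/\sqrt\eta}\rangle\le2e^{4u/\eta}$ and $2u/\eta\le n_0/512$. Equation (B1) and the Cauchy–Schwarz inequality give

$$|e^{uz}-P_u(z)|\le\sqrt2\,e^{2u/\eta}\sum_{n>n_0}(e/32)^n\le2e^{-n_0/2}.$$

This proves the first line of Eq. (21) and covers three edges of $D_m$.

On the remaining edge $\operatorname{Re}v=-\epsilon_m$. For $\operatorname{Re}v<0$, analytic continuation from the negative axis gives

$$e^{u/v}-P_u(1/v)=\sqrt{-v/\pi}\int_{\mathbb R}e^{vk^2}\big[e^{ixk}-p_N(k)\big]\,dk.$$

By Eq. (B1), the modulus of this expression on that edge is at most

$$\sqrt{\frac{|v|}{\epsilon_m}}\sum_{n>n_0}\Big(\frac e{32}\Big)^n\prod_{i\le n}\Big(\frac{1+\mu_m}{1+\mu_i}\Big)^{1/2}.\tag{B2}$$

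Monotonicity and subadditivity give $(1+\mu_m)/(1+\mu_i)\le1+m/i$. The binomial theorem gives

$$\prod_{i\le n}\Big(1+\frac mi\Big)=\binom{m+n}n\le17^n\Big(\frac{17}{16}\Big)^m.$$

Finally, $e\sqrt{17}/32<1/e$ and $|v|\le\sqrt2\,\eta$ on this edge. Expression (B2) is therefore at most $2\sqrt{1+\mu_m}\,e^{m/32}e^{-n_0}$, which proves Lemma 2.

## Appendix C: Derivation of the lower bound

In this appendix $\sigma^2=C(0)$ and $k(t)=\sqrt{g(t)}$, where $g(t)=2\int_0^t(t-\tau)C(\tau)\,d\tau$. The function $g$ is convex and strictly increasing, with $g'\le2\sigma^2t$. By the triangle inequality, $k$ is subadditive and $k'\le\sigma$.

Schur's test gives $n\mu_n\le2n\int_0^nC\le g(2n)\le4g(n)$. Convexity gives $g(n)\ge ng(1)$. Consequently

$$\ell:=\sum_{n\le N}\frac1{k(n)}\le\sqrt{4+1/g(1)}\;\Lambda_N.\tag{C1}$$

Fix a polynomial $p$ of degree less than $N$, and let $E$ be the integral in Eq. (24). We may assume $E\le1$, because $p=0$ achieves this. We derive two lower bounds on $E$.

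*First bound.* Let $\beta=4/g(1)$ and let $\mathcal L_N$ be the Laguerre polynomial. Its orthogonality and its Laplace transform give

$$\int_0^\infty e^{-\beta y}\mathcal L_N(\beta y)\big[e^{-y/2}-p(y)\big]\,dy=2(1+2\beta)^{-N-1}.$$

Use $|\mathcal L_N(x)|\le e^{x/2}$ for $x\ge0$ [19], and substitute $y=g(t)\ge g(1)(t-1)$. The integral is then at most $2e\sigma^2E$, so

$$E\ge(e\sigma^2)^{-1}(1+2\beta)^{-N-1}.\tag{C2}$$

*Second bound.* With $\operatorname{sinc}y=(\sin y)/y$, let

$$\psi(k)=\cos(13\ell k)\prod_{n=1}^N\operatorname{sinc}^4\!\Big(\frac{3k}{k(n)}\Big).$$

This is the characteristic function of a probability density of class $C^{4N-2}$ supported in $\ell\le|x|\le25\ell$. The density vanishes near the origin, so $\int\psi(k)k^{2n}dk=0$ for $n<N$. Parseval's identity then gives

$$\int_0^\infty\psi(k)\big[e^{-k^2/2}-p(k^2)\big]\,dk\ge e^{-313\ell^2}.$$

Put $k_*=k(N)$. For $n\le t\le n+1\le N$ we have $|\psi(k(t))|\le81^{-n}\le e^{1-t}$. The range $k\le k_*$ thus contributes at most $e\sigma E$ to the integral.

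For $k\ge k_*$ we have $|\psi(k)|\le(k_*/3k)^{4N}$. Since $E\le1$, also $\int_0^{k_*}|p(k^2)|\,dk\le\sigma e^N+2$. Expand $p(k^2)$ in Legendre polynomials of $k/k_*$. The one of degree $j$ is bounded by $1$ on $[-1,1]$ and by $(2x)^j$ at $x\ge1$ [19]. This gives

$$|p(k^2)|\le\frac{4N^2(\sigma e^N+2)}{k_*}\Big(\frac{2k}{k_*}\Big)^{2N-2}\qquad(k\ge k_*).$$

The range $k\ge k_*$ therefore contributes at most

$$2N(4/81)^N(\sigma e^N+2)+2\cdot81^{-N}\le(\sigma+3)e^{-N}.$$

Combining the two ranges,

$$e\sigma E\ge e^{-313\ell^2}-(\sigma+3)e^{-N}.\tag{C3}$$

If $N\ge313\ell^2+\ln(2\sigma+6)$, Eq. (C3) gives $E\ge e^{-313\ell^2}/(2e\sigma)$. Otherwise Eq. (C2) gives $E\ge c_1e^{-K_1\ell^2}$, with constants depending only on $C$. Together with Eq. (C1), this proves Eq. (24).

For static noise $k(n)=\sigma n$, so $\ell\le(1+\ln N)/\sigma$. When $\sigma$ is large, Eq. (C3) shows that $E_N$ is still of order at least $1/\sigma$ at $N=\lfloor e^{\sigma/20}\rfloor$. This is the size of the coherence (9) itself, which justifies the last statement of Sec. V.
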